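\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{convention}[subsubsection]{Convention}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\EXT}{\mathsf{Ext}}
\newcommand{\CEXT}{\mathsf{CExt}}
\newcommand{\op}{\triangleleft}
\newcommand{\iop}{\triangleleft^{-1}}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Dis}{Dis}
\DeclareMathOperator{\Fi}{F_1}

\begin{document}

\title[Splitting double coverings by inner automorphisms]
{Splitting double coverings of racks and quandles by inner automorphisms}
\author{Claude}
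\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Renaud proved that the double central extensions of racks and quandles, in
the sense of categorical Galois theory, are the double coverings, which are
defined by a single identity. We give a short, self-contained proof which treats
racks and quandles at once. A double covering with initial object $A$ is split
by an explicit structure on the set $A\times\Inn(A)$, for the reason that an
equivariant map into a free action is a pullback of the induced map on orbits.
No free or projective objects are used, and finite double coverings receive
finite splittings.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the main theorem of \cite{RenII}, in which F.~Renaud
describes algebraically the two-dimensional coverings that G.~Janelidze's Galois
theory \cite{Jan1990,JK1994} attaches to racks and quandles. The theorem is the
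counterpart of the description of double central extensions of groups in
\cite{Jan1991}. We first collect the definitions on which it rests, and then
compare the existing proof with the one given here.

\subsection{Reminders and notation}

\subsubsection{Racks and their symmetries}
A \emph{rack} is a set $X$ with a binary operation $\op$ such that every
\emph{symmetry} $S_a\colon x\mapsto x\op a$ is an automorphism of $(X,\op)$. It
is a \emph{quandle} if moreover $a\op a=a$ for all $a$. The inverse of $S_a$ is
written $x\mapsto x\iop a$, and unbracketed expressions are evaluated from left
to right. Morphisms are the maps preserving $\op$; they also preserve $\iop$.
Throughout, $\C$ is either the category of racks or the category of quandles. In
both, pullbacks are computed as in sets.

Groups act on the right. The symmetries generate the group $\Inn(X)$ of
\emph{inner automorphisms}, and
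\begin{equation}\label{EqConj}
S_{a\cdot g}=g^{-1}S_a\,g\qquad\text{for all } a\in X,\ g\in\Inn(X).
\end{equation}

\subsubsection{Coverings}
An \emph{extension} is a surjective morphism $f_A\colon A_\top\to A_\bot$ in
$\C$. Extensions are the objects of a category $\EXT\C$, whose morphisms
$\alpha=(\alpha_\top,\alpha_\bot)\colon f_A\to f_B$ are the commutative squares
\[
\xymatrix@R=18pt{
A_\top\ar[r]^-{\alpha_\top}\ar[d]_-{f_A} & B_\top\ar[d]^-{f_B}\\
A_\bot\ar[r]_-{\alpha_\bot} & B_\bot .}
\]
Following M.~Eisermann \cite{Eis2014}, an extension $f$ is a \emph{covering} if
$f(a)=f(b)$ implies $S_a=S_b$. V.~Even \cite{Eve2014} identified quandle
coverings with the central extensions relative to trivial quandles, and
F.~Renaud \cite{RenI} extended this to racks. The coverings form a full
reflective subcategory $\CEXT\C$ of $\EXT\C$ (see
Lemma~\ref{LemCentralization}). The reflector $\Fi$ is called
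\emph{centralization}, and its unit is written $\eta^1$.

\subsection{Passing to dimension two}

A morphism $\alpha\colon f_A\to f_B$ is a \emph{double extension} if
$\alpha_\bot$ and the \emph{comparison map}
$A_\top\to A_\bot\times_{B_\bot}B_\top$ are surjective; then $\alpha_\top$ is
surjective too. The condition on the comparison map says that every pair
$(a',b)$ with $\alpha_\bot(a')=f_B(b)$ has a \emph{lift}, that is, an element
$a\in A_\top$ with $f_A(a)=a'$ and $\alpha_\top(a)=b$. The reflector $\Fi$ and
the double extensions make up the Galois structure $\Gamma^1$ of \cite{RenII},
whose terminology we keep.

\begin{convention}\label{ConvGalois}
A double extension is \emph{primitive} if its domain and codomain are coverings.
A double extension $f_P\to f_E$ is a \emph{trivial $\Gamma^1$-covering} if it is
a pullback of a primitive one along $\eta^1_{f_E}\colon f_E\to\Fi(f_E)$. A
double extension $\alpha\colon f_A\to f_B$ is a \emph{$\Gamma^1$-covering}, or
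\emph{double central extension}, if its pullback along some double extension
$\sigma\colon f_E\to f_B$ is a trivial $\Gamma^1$-covering. We then say that
$\sigma$ \emph{splits} $\alpha$.
\end{convention}

Theorem~4.2.2 of \cite{RenII} (see also the thesis \cite{RenThesis}) says that
the $\Gamma^1$-coverings are the \emph{double coverings} of
Definition~\ref{DefDouble} below. The proof given there splits a double covering
along a projective presentation of its codomain, and has four main ingredients:
\begin{enumerate}
\item a description of trivial $\Gamma^1$-coverings by horns, which rests on the
strong Birkhoff property obtained from \cite{RenI};
\item the free action of the group of paths on a free rack, and that of a
subgroup of it on a free quandle;
\item an inductive study of volumes and symmetric paths, which extends the
defining identity of double coverings to words of any length;
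\item for the converse, a lifting result for $3$-fold extensions, derived from
the denormalised $3\times3$ lemma.
\end{enumerate}
Later, F.~Renaud and T.~Van~der~Linden \cite{RVdL} characterized higher
coverings in a tower of Galois structures by spans of discrete fibrations. For
the algebraic description in racks and quandles they refer to a sequel of
\cite{RenII}, listed there as in preparation. We know of no proof of the theorem
along other lines.

\subsection{Content}

Our proof uses none of (1)--(4), and quotes no result. Section~\ref{SecGalois}
proves two known elementary facts: double extensions are pulled back
component-wise, and an extension is centralized by taking the orbits of a group.
Section~\ref{SecDouble} recalls double coverings and adapts a formula of
M.~Eisermann in order to make this group act freely.
Section~\ref{SecMain} proves the theorem. The new step is
Proposition~\ref{PropSplit}: the identity defining a double covering says that
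\emph{one and the same group} centralizes the domain and the codomain of a
suitable pullback. This only has to be checked on generators, so longer words
never appear. Section~\ref{SecFurther} draws a consequence for finite racks and
quandles.

\section{The Galois structure in dimension 2}\label{SecGalois}

\subsection{Pullbacks of double extensions}

The following is standard; compare \cite[Section~2.1]{RenII}.

\begin{lemma}\label{LemPullback}
Let $\alpha\colon f_A\to f_B$ be a double extension and
$\sigma\colon f_E\to f_B$ a morphism of $\EXT\C$. Their pullback in $\EXT\C$ is
\[
f_P=f_E\times f_A\colon\
P_\top=E_\top\times_{B_\top}A_\top\longrightarrow
P_\bot=E_\bot\times_{B_\bot}A_\bot,
\]
and the projection $\pi\colon f_P\to f_E$ is a double extension.
\end{lemma}

\begin{proof}
Let $(e',a')\in P_\bot$ and take any $e\in E_\top$ with $f_E(e)=e'$. Then
$\alpha_\bot(a')=f_B(\sigma_\top(e))$, so $(a',\sigma_\top(e))$ has a lift
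$a\in A_\top$. The element $(e,a)\in P_\top$ maps to $(e',a')$ and to $e$. Hence
both $f_P$ and the comparison map of $\pi$ are surjective. In particular the
component-wise pullback lies in $\EXT\C$, and so it is the pullback there.
Finally, $\pi_\bot$ is surjective because $\alpha_\bot$ is.
\end{proof}

\subsection{Centralization by orbits}

Given an extension $f\colon X\to Y$, call $S_aS_b^{-1}$ an
\emph{$f$-displacement} when $f(a)=f(b)$. The subgroup $\Dis(f)\leq\Inn(X)$
generated by the $f$-displacements is the relative displacement group used by
M.~Bonatto and D.~Stanovsk\'y \cite{BS}. The centralization was constructed by
M.~Duckerts-Antoine, V.~Even and A.~Montoli \cite{DEM} for quandles. It was
extended to racks in \cite{RenI}, and described there by an orbit congruence in
the sense of \cite{BLRY}. Here is a direct verification.

\begin{lemma}\label{LemCentralization}
The centralization of $f\colon X\to Y$ is the induced map
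$\Fi(f)\colon X/\Dis(f)\to Y$ on the set of orbits, and $\eta^1_f$ consists of
the quotient map and the identity of $Y$. The functor $\Fi$ preserves double
extensions.
\end{lemma}

\begin{proof}
Put $N=\Dis(f)$. By \eqref{EqConj}, conjugation by $S_c^{\pm1}$ sends
$f$-displacements to $f$-displacements, so $N$ is normal in $\Inn(X)$. Hence,
for $m,n\in N$,
\[
(x\cdot n)\op^{\pm1}(y\cdot m)=x\cdot\bigl(nm^{-1}S_y^{\pm1}m\bigr)
\in(x\op^{\pm1}y)\cdot N,
\]
and the orbits form a congruence. If $f(a)=f(b)$, then $f(x\op a\iop b)=f(x)$
and $S_aN=S_bN$. The first equality shows that $f$ factors through $X/N$, and
the second that $X/N\to Y$ is a covering. If $\varphi$ is a morphism from $f$ to
a covering, then $f(a)=f(b)$ implies $S_{\varphi_\top(a)}=S_{\varphi_\top(b)}$,
so that $\varphi_\top(x\op a\iop b)=\varphi_\top(x)$. Thus $\varphi_\top$ is
constant on orbits, and $\varphi$ factors uniquely through $\eta^1_f$.

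If $\alpha$ is a double extension, then $\Fi(\alpha)$ has the same bottom
component, and whenever $a$ lifts $(a',b)$, the orbit of $a$ lifts the pair
formed by $a'$ and the orbit of $b$.
\end{proof}

\section{Double coverings}\label{SecDouble}

Let $\alpha\colon f_A\to f_B$ be a double extension. An \emph{$\alpha$-square}
is a quadruple $(a,b,c,d)$ of elements of $A_\top$ such that
\[
f_A(a)=f_A(b),\quad f_A(d)=f_A(c),\quad
\alpha_\top(a)=\alpha_\top(d),\quad\alpha_\top(b)=\alpha_\top(c).
\]

\begin{definition}[{\cite[Section~3]{RenII}}]\label{DefDouble}
We call $\alpha$ a \emph{double covering} if $x\op a\iop b\op c\iop d=x$ for all
$x\in A_\top$ and all $\alpha$-squares $(a,b,c,d)$. In other words, every
$\alpha$-square satisfies
\begin{equation}\label{EqDouble}
S_aS_b^{-1}=S_dS_c^{-1}.
\end{equation}
\end{definition}

\begin{remark}
Four equivalent forms of the identity are listed in \cite{RenII}. Two amount to
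\eqref{EqDouble}, and two to $S_b^{-1}S_a=S_c^{-1}S_d$. One passes between these
by using \eqref{EqConj} and the $\alpha$-squares
$(a\op^{\pm1}b,\ b\op^{\pm1}b,\ c\op^{\pm1}c,\ d\op^{\pm1}c)$. We only use
\eqref{EqDouble}.
\end{remark}

\subsection{Making displacements act freely}

For a rack $X$, put $\widehat X=X\times\Inn(X)$, and let
$q\colon\widehat X\to X$ be the projection. The group $\Inn(X)$ acts
\emph{freely} on $\widehat X$ by $(x,g)\cdot k=(x\cdot k,gk)$. Define
\[
(x,g)\op(a,h)=\bigl(x\op a,\ gS_x^{-1}S_a\bigr).
\]
This is M.~Eisermann's formula for the universal covering of a connected quandle
\cite[Section~5]{Eis2014}, with $\Inn(X)$ in place of the adjoint group and with
no base point. His universal coverings also underlie V.~Even's proof in
dimension one \cite{Eve2014}.

\begin{lemma}\label{LemHat}
With this operation $\widehat X$ is a rack, and it is a quandle if $X$ is. The
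map $q$ is an extension, and for all $z,u,v\in\widehat X$,
\begin{equation}\label{EqHat}
z\op u\iop v=z\cdot\bigl(S_{q(u)}S_{q(v)}^{-1}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Clearly $q$ is surjective and preserves $\op$. The permutation
$\theta(x,g)=(x,gS_x^{-1})$ of $\widehat X$ commutes with the action, since
$kS_{x\cdot k}^{-1}=S_x^{-1}k$ by \eqref{EqConj}. Write $a=q(u)$ and $b=q(v)$.
By definition $z\op u=\theta(z)\cdot S_a$. So $-\op u$ is bijective, with
inverse $z\mapsto\theta^{-1}(z)\cdot S_a^{-1}$, and \eqref{EqHat} follows.
Moreover
\[
(z\op u)\op v=\theta^2(z)\cdot(S_aS_b)
=\theta^2(z)\cdot(S_bS_{a\op b})=(z\op v)\op(u\op v).
\]
Finally $(x,g)\op(x,g)=(x\op x,g)$, which is $(x,g)$ when $X$ is a quandle.
\end{proof}

\section{Characterizing the $\Gamma^1$-coverings}\label{SecMain}

\subsection{$\Gamma^1$-coverings are double coverings}

As in \cite[Section~4.1]{RenII}, we lift an $\alpha$-square to the pullback.
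Here the lift is simply written down.

\begin{proposition}\label{PropEasy}
Every $\Gamma^1$-covering $\alpha\colon f_A\to f_B$ is a double covering.
\end{proposition}

\begin{proof}
Let $\sigma\colon f_E\to f_B$ split $\alpha$, and let $\pi\colon f_P\to f_E$ be
as in Lemma~\ref{LemPullback}. Then $\pi$ is also a pullback of a primitive
double extension $f_X\to\Fi(f_E)$; write $\tau\colon f_P\to f_X$ for the other
projection. This pullback is component-wise too, so $\pi_\top$ and $\tau_\top$
are jointly injective.

Take $x\in A_\top$ and an $\alpha$-square $(a,b,c,d)$. Choose $w,u\in E_\top$
with $\sigma_\top(w)=\alpha_\top(x)$ and $\sigma_\top(u)=\alpha_\top(a)$. We
have $\sigma_\bot(f_E(u))=f_B(\alpha_\top(a))=f_B(\alpha_\top(b))$. As $\sigma$
is a double extension, there is $v\in E_\top$ with $f_E(v)=f_E(u)$ and
$\sigma_\top(v)=\alpha_\top(b)$. We can therefore form, in $P_\top$, the element
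\[
p=(w,x)\op(u,a)\iop(v,b)\op(v,c)\iop(u,d).
\]
On one hand, $\pi_\top(p)=w\op u\iop v\op v\iop u=w$. On the other hand,
$\tau_\top(p)=\tau_\top(w,x)$, because $f_P(u,a)=f_P(v,b)$,
$f_P(v,c)=f_P(u,d)$ and $f_X$ is a covering. Hence $p=(w,x)$, and the second
coordinates give $x\op a\iop b\op c\iop d=x$.
\end{proof}

\subsection{Splitting a double covering}

Given a double extension $\alpha\colon f_A\to f_B$, apply Lemma~\ref{LemHat} to
$X=A_\top$ and put
\[
E_\top=\widehat{A_\top},\qquad f_E=f_A\circ q\colon E_\top\to A_\bot,\qquad
\sigma=(\alpha_\top\circ q,\ \alpha_\bot)\colon f_E\to f_B.
\]
The comparison map of $\sigma$ is $q$ followed by the comparison map of
$\alpha$. So $\sigma$ is a double extension in $\C$.

\begin{proposition}\label{PropSplit}
If $\alpha$ is a double covering, then $\sigma$ splits $\alpha$.
\end{proposition}

\begin{proof}
By Lemma~\ref{LemPullback}, the pullback of $\alpha$ along $\sigma$ is the
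double extension $\pi\colon f_P\to f_E$, where
\[
P_\top=\{(z,y)\in E_\top\times A_\top\mid\alpha_\top(q(z))=\alpha_\top(y)\},
\qquad f_P(z,y)=\bigl(f_A(q(z)),f_A(y)\bigr),
\]
and $\pi_\top(z,y)=z$. The group $N=\Dis(f_A)\leq\Inn(A_\top)$ acts freely on
$E_\top$, and we let it act diagonally on the set $E_\top\times A_\top$. We
claim that both $f_E$ and $f_P$ are centralized by taking $N$-orbits.

By \eqref{EqHat} and the surjectivity of $q$, the $f_E$-displacements are
exactly the permutations by which the $f_A$-displacements act on $E_\top$. So
the orbits of $\Dis(f_E)$ are those of $N$.

Next let $(u,d),(v,c)\in P_\top$, and write $a=q(u)$ and $b=q(v)$. These two
elements have the same image under $f_P$ if and only if $(a,b,c,d)$ is an
$\alpha$-square. In that case, \eqref{EqHat} and \eqref{EqDouble} give, for all
$(z,y)\in P_\top$,
\[
(z,y)\op(u,d)\iop(v,c)
=\bigl(z\cdot S_aS_b^{-1},\ y\cdot S_dS_c^{-1}\bigr)
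=(z,y)\cdot S_aS_b^{-1}.
\]
Every $f_A$-displacement $S_aS_b^{-1}$ occurs in this way: take $u=(a,1)$,
$v=(b,1)$, $d=a$ and $c=b$. So the generators of $N$ restrict to permutations of
$P_\top$, and these are exactly the $f_P$-displacements. Hence $P_\top$ is
stable under $N$, and the orbits of $\Dis(f_P)$ are those of $N$. This proves
the claim.

By Lemma~\ref{LemCentralization}, the naturality square of $\eta^1$ at $\pi$
thus has the top and bottom components
\[
\vcenter{\xymatrix@R=18pt{
P_\top\ar[r]\ar[d]_-{\pi_\top} & P_\top/N\ar[d]\\
E_\top\ar[r] & E_\top/N}}
\qquad\text{and}\qquad
\vcenter{\xymatrix@R=18pt{
P_\bot\ar@{=}[r]\ar[d]_-{\pi_\bot} & P_\bot\ar[d]^-{\pi_\bot}\\
A_\bot\ar@{=}[r] & A_\bot .}}
\]
Since $\pi_\top$ is equivariant and $N$ acts freely on $E_\top$, the map
$\pi_\top$ sends each orbit bijectively onto an orbit. This says precisely that
the left square is a pullback, and the right one is obviously a pullback too. So
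$\pi$ is the pullback along $\eta^1_{f_E}$ of $\Fi(\pi)$, which is a primitive
double extension by Lemma~\ref{LemCentralization}.
\end{proof}

Propositions~\ref{PropEasy} and~\ref{PropSplit} together give the
characterization.

\begin{theorem}[{F.~Renaud \cite[Theorem~4.2.2]{RenII}}]\label{ThmMain}
Both for racks and for quandles, the $\Gamma^1$-coverings are exactly the double
coverings. Consequently, for every extension $f_B$, the $\Gamma^1$-coverings
over $f_B$ and the double coverings over $f_B$ form the same full subcategory of
the category of double extensions over $f_B$.\qed
\end{theorem}

\begin{remark}
Trivial $\Gamma^1$-coverings are often defined by asking the naturality square
of $\eta^1$ to be a pullback. By Lemma~\ref{LemCentralization}, this implies the
condition of Convention~\ref{ConvGalois}. Proposition~\ref{PropEasy} assumes
only the weaker condition, while the proof of Proposition~\ref{PropSplit}
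establishes the stronger one. The theorem is therefore proved for either
definition, without appeal to the admissibility of $\Gamma^1$.
\end{remark}

\section{A further consequence}\label{SecFurther}

A free rack on at least one generator is infinite, and so is a free quandle on
at least two. The splittings of \cite{RenII} are therefore infinite in general,
even for a finite double covering. The construction above stays finite.

\begin{corollary}
A $\Gamma^1$-covering $\alpha\colon f_A\to f_B$ with $A_\top$ finite is split by
a double extension $f_E\to f_B$ with $E_\bot=A_\bot$ and
$|E_\top|=|A_\top|\cdot|\Inn(A_\top)|$. Moreover, Theorem~\ref{ThmMain} also
holds when $\C$ is the category of finite racks or the category of finite
quandles.
\end{corollary}

\begin{proof}
The first statement follows from Propositions~\ref{PropEasy}
and~\ref{PropSplit}. For the second, the only constructions we have used are
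pullbacks, quotients and $X\mapsto\widehat X$, and these preserve finiteness.
\end{proof}

\end{document}
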